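\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\begin{document}

\title{Free worldsheet formulations of lattice gauge theories at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amplitudes of lattice gauge theories are written exactly as sums over worldsheets that do not interact. The weight of a surface is $D^\chi$ times one factor for each face and one for each branch point, however the surface overlaps itself or other surfaces. For $SU(2)$, $D=-2$ and the branch point weights obey a deformed Catalan recursion. This establishes Reisenberger's 1994 conjecture on BF theory, provided branch points are allowed to carry weights.

Free worldsheet sums are also found for $U(N)$, $O(N)$ and $Sp(N)$ at every finite $N$, with weights built from the roots of $\sin x=x$. They use infinitely many branch point positions on each link, and this is shown to be unavoidable for $U(N)$, $N\ge2$. The examples include Wilson and heat kernel Yang-Mills theory in any dimension, and $SU(N)$ theories, whose worldsheets have seams.
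\end{abstract}

\section{Introduction}

This paper takes up two questions that Reisenberger left open when he expressed the evolution operator of $SU(2)$ lattice gauge theory as a sum over colored worldsheets \cite{R}, now called spin foams. Both concern his {\em elementary surfaces}. These carry no colors and have no lines where three or more sheets join, but they may cover a plaquette many times and may have branch points.

The idea is to make the branch points do all the work of the Haar measure. Integration over a link normally couples all the sheets that pass through it. We will reproduce this coupling exactly by letting the sheets reconnect at fixed positions along the link, called {\em stations}, with a separate weight for each branch point so created. The weight of a worldsheet is then a product of factors attached to its own faces and points, and it takes no notice of whether different parts of the worldsheet coincide in spacetime. Such a sum will be called {\em free}.

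The first motivation is a conjecture of \cite{R}: the elementary surfaces of BF theory should not interact, and the Racah-Wigner symbols of the colored formulation should arise from the different ways of routing them. Iwasaki \cite{Iw} gave a surface form of the three dimensional theory, but, as noted in \cite{R}, it does not readily decide the question. The colored formulation was later extended to general compact groups \cite{OP}. Conrady and Khavkine \cite{CK} turned it into a string representation in three dimensions, with self-avoiding surfaces that still interact through $6j$ symbols.

The second motivation, also raised in \cite{R}, is to carry the Gross-Taylor string \cite{GT} to four dimensional lattices. Kazakov, Kostov, and O'Brien and Zuber \cite{Ka,Ko,OZ} introduced branch points on links and obtained non-interacting surfaces at $N=\infty$. A rigorous planar sum at strong coupling is given in \cite{BCS}. At finite $N$ Kostov's surfaces have contact interactions. The exact finite $N$ sums of Cao, Park and Sheffield \cite{CPS}, which build on \cite{MP}, and those of Lemoine for general actions \cite{Le}, rest on Weingarten functions. These depend jointly on all the sheets through a link. Thus the known free sums require $N=\infty$, and the known finite $N$ sums have interactions.

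The following results are proved here, on arbitrary finite lattices and at all couplings, for the single trace actions (\ref{action}).
\begin{itemize}
\item[1)] For $SU(2)$, $U(1)$ and ${\bf Z}_2$ there is exactly one free sum of the form (\ref{weight}), (\ref{sum}) with one station per link. Its weights are given by (\ref{recursion}). For $SU(2)$ this covers every smooth plaquette action.
\item[2)] For $U(N)$, $O(N)$ and $Sp(N)$, with any $N$, there is a free sum with infinitely many stations per link. Its weights are given by (\ref{rule}).
\item[3)] One station suffices for these groups only if $N=1$. For $U(N)$ with $N\ge2$ no finite number suffices.
\end{itemize}
At strong coupling the sums also converge on the infinite lattice. Section \ref{examples} applies the results to BF theory, to heat kernel Yang-Mills (YM) theory, and to $SU(N)$.

The weights are not positive, and the surfaces must be grouped by area before the areas are summed. Nothing is claimed about the continuum limit, or about the worldsheet weights of four dimensional gravity.

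\section{Derivation of the free worldsheet formulation}\label{derivation}

Let $G$ be $U(N)$, $O(N)$, or the compact symplectic group $Sp(N)$ of $2N\times2N$ matrices, so that $Sp(1)=SU(2)$ and $O(1)={\bf Z}_2$. Put $W(g)=\tr g$ in the first two cases and $W(g)=-\tr g$ in the third. Then
\[
D\equiv W({\bf 1})=N,\ N,\ -2N
\]
respectively. A lattice is a finite graph with oriented links $l$, together with a finite set of plaquettes $p$. Each plaquette is bounded by a closed path, with holonomy $g_p$. For $U(N)$ each plaquette is listed twice, once with each orientation. The Feynman weight is $\prod_p w_p$, where
\begin{equation}\label{action}
w_p=\exp\Big[D\sum_{k\ge1}\frac{t_{p,k}}{k}\,W(g_p^k)\Big],
\qquad \sum_k\frac{|t_{p,k}|}{k}<\infty .
\end{equation}
The couplings $t_{p,k}$ may be complex. For $SU(2)$, $DW(g^k)=4\cos k\theta$ when $g$ has eigenvalues $e^{\pm i\theta}$, so every smooth plaquette action has this form up to an additive constant.

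The amplitude of a finite collection $C$ of loops is
\begin{equation}\label{Z}
Z(C)=\int\prod_l dg_l\ \prod_p w_p\ \prod_{\gamma\in C}W(g_\gamma).
\end{equation}
Graph states are finite linear combinations of products of Wilson loops. The matrix elements of the evolution operator of \cite{R} are therefore finite linear combinations of the $Z(C)$, with $C$ on the initial and final hypersurfaces.

\paragraph{Worldsheets.}
A {\em face} of degree $k$ over $p$ is a disc that covers $p$ $k$ times, branched at its center. Take a finite collection of faces, and for each $\gamma\in C$ an annulus, or {\em collar}, whose inner rim follows $\gamma$. The boundaries of the faces and the inner rims consist of {\em sides}, each lying over one link. A {\em pairing} of the sides over a link is a partition of them into pairs. For $U(N)$ the two sides of a pair must run in opposite directions.

Mark $K$ stations on each link, dividing it into $K+1$ segments. Over each segment choose a pairing, and glue the paired sides along that segment. The result is a {\em worldsheet} $S$. It is a compact surface with boundary $C$, possibly disconnected, and oriented in the case of $U(N)$. Its area $A(S)$ is the sum of the degrees of its faces. We identify worldsheets that differ by permutations of like faces and by deck rotations of faces. $\Aut S$ is the group of such operations that preserve all the pairings.

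If $2n$ sides lie over a link, the union of two pairings $\sigma,\tau$ consists of cycles of lengths $2k_1,\dots,2k_\ell$, with $\sum k_a=n$. Write $\ell=\ell(\sigma,\tau)$. When $\sigma$ and $\tau$ are the pairings before and after a station, each cycle is one point of $S$, surrounded by $2k$ half planes. We call $k$ the {\em order} of the point. Points of order one are regular, and the others are branch points of the kind used in \cite{Ko,OZ}.

A {\em rule} assigns a number $b_{i,k}$ to a point of order $k$ over the $i$th station, with $b_{i,1}=1$. The weight of $S$ is
\begin{equation}\label{weight}
w(S)=D^{\chi(S)}\prod_{\rm faces}t_{p,k}\prod_{\substack{\rm points\ over\\ \rm stations}}b_{i,k},
\end{equation}
where $\chi$ is the Euler characteristic. The rule is {\em exact} if
\begin{equation}\label{sum}
Z(C)=\sum_{A=0}^\infty\ \sum_{\substack{\partial S=C\\ A(S)=A}}\frac{w(S)}{|\Aut S|}
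\end{equation}
for all lattices, couplings and $C$. The inner sum is finite. For a rule with an infinite sequence of stations it is defined as a limit of the sums over finite initial parts of the sequence, as specified below.

\paragraph{Reduction to one link.}
Two standard facts are needed. First, the invariant tensors of $G$ are spanned by the tensors $|\sigma\rangle$ that contract the indices according to a pairing $\sigma$ \cite{Weyl}. The same holds for the dual tensors $\langle\sigma|$. A closed index line carrying the matrix $g$ has the value $W(g)$.\footnote{For $Sp(N)$ the defining representation is regarded as an odd vector space, so that an exchange of two factors includes a minus sign. The symplectic form is then symmetric in the graded sense, pairings need no ordering, and a closed line gives the supertrace $-\tr g$. No other signs occur \cite{Pen,LZ}.} In particular $\langle\sigma|\tau\rangle=M(D)_{\sigma\tau}$, where
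\[
M(x)_{\sigma\tau}=x^{\ell(\sigma,\tau)} .
\]

Second, consider the vector space with one basis element for each pairing. The permutations of the sides act on it (for $U(N)$, those that preserve directions). It splits into inequivalent irreducible representations $E_\lambda$, one for each Young diagram $\lambda$ with $n$ boxes. For every complex $x$, the matrix $M(x)$ acts on $E_\lambda$ as the number
\begin{equation}\label{contents}
\prod_{(i,j)\in\lambda}(x+c_{ij}),\qquad
c_{ij}=\begin{cases}j-i&\text{for }U(N),\\ 2j-i-1&\text{for }O(N),\ Sp(N),\end{cases}
\end{equation}
where $i$ labels rows and $j$ labels columns \cite{CM,ZJ}. Write $M=M(D)$, with eigenvalues $M_\lambda$. The Weingarten matrix $M^+$ has eigenvalue $1/M_\lambda$ when $M_\lambda\ne0$, and eigenvalue zero otherwise.

A rule defines the matrices
\begin{equation}\label{T}
(R_i)_{\sigma\tau}=\prod_{\text{cycles of }\sigma\cup\tau}D^{1-k}\,b_{i,k},
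\qquad T=D^{-n}R_1R_2\cdots R_K .
\end{equation}
They commute with permutations of the sides, so $T$ acts on $E_\lambda$ as a number $T_\lambda$. We now show that {\em a rule is exact if and only if}
\begin{equation}\label{criterion}
T_\lambda M_\lambda=1\quad\text{whenever } M_\lambda\neq0 .
\end{equation}

Suppose (\ref{criterion}) holds, that is, $MTM=M$. Then, as in the Weingarten calculus \cite{CS,ZJ},
\begin{equation}\label{link}
\int dg\ g^{\otimes 2n}=\sum_{\sigma,\tau}T_{\sigma\tau}\,|\sigma\rangle\langle\tau| ,
\end{equation}
with $n$ of the factors conjugated for $U(N)$. Indeed, both sides map into the invariants and annihilate the non-trivial irreducible components. Both have the matrix elements $M_{\sigma\tau}$ between $\langle\sigma|$ and $|\tau\rangle$, and these determine such an operator. If the sides admit no pairing there are no invariants, and the integral vanishes.

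Expand the exponentials in (\ref{Z}). A term with $m_{p,k}$ faces of degree $k$ over $p$ has the coefficient
\[
\prod_{p,k}\frac{(D\,t_{p,k})^{m_{p,k}}}{k^{m_{p,k}}\,m_{p,k}!}.
\]
Apply (\ref{link}) on each link and write out the matrix product (\ref{T}). This gives a sum over one pairing for each segment. The remaining indices form closed lines at the sites, one for each point of $S$ over a site, and each line gives a factor $D$.

Let there be $F$ faces, $V$ points over sites, and $2n_l$ sides over the link $l$. The total power of $D$ is
\begin{equation}\label{euler}
F+V-\sum_l n_l-\sum_v(k_v-1),
\end{equation}
where $v$ runs over the points above stations. This is $\chi(S)$. For there are $(K+1)n_l$ edges over $l$, the number of points over each of its $K$ stations is $n_l$ minus the sum of $k_v-1$ at that station, and the rest of each collar contributes zero. Finally, $\prod k^{m_{p,k}}m_{p,k}!$ is the order of the group of permutations and rotations of the faces. Passing to orbits replaces it by $|\Aut S|$, and we obtain (\ref{sum}).

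The sum over $A$ converges absolutely at all couplings. Since $|W|\le|D|$, its $A$th term is bounded by the coefficient of $z^A$ in $|D|^{|C|}\exp(D^2\sum_{p,k}|t_{p,k}|z^k/k)$. At fixed area the sum is a polynomial in the entries of finitely many matrices $T$. The argument therefore also covers infinite rules for which (\ref{T}) converges to a solution of (\ref{criterion}).

For the converse, take a lattice consisting of one circuit of $L$ links and no plaquettes. Let $C$ consist of $2n$ strands that run around the circuit and are joined up by a permutation $\pi$ of the sides. The right side of (\ref{sum}) is the trace of $(TM)^L\pi$ on the space of pairings. By (\ref{link}), $Z(C)$ is the same trace with $M^+$ in place of $T$. The characters of the $E_\lambda$ are linearly independent, so agreement for all $\pi$ requires
\begin{equation}\label{circuit}
(T_\lambda M_\lambda)^L=1\quad\text{whenever } M_\lambda\neq0 .
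\end{equation}
The case $L=1$ is (\ref{criterion}).

\paragraph{One station for $SU(2)$.}
Put $\alpha=\frac12,\,1,\,2$ for $SU(2)$, $U(1)$, ${\bf Z}_2$ respectively. Result 1) states that {\em a rule with one station is exact if and only if its weights satisfy}
\begin{equation}\label{recursion}
b_1=1,\qquad \big[1+\alpha(k-1)\big]\,b_k=-\sum_{i=1}^{k-1}b_i\,b_{k-i}\quad(k\ge2).
\end{equation}
Setting $\alpha=0$ would give the signed Catalan numbers of the $N=\infty$ theory \cite{Ko,BCS}.

For these three groups (\ref{contents}) shows that only one diagram with $n$ boxes has $M_\lambda\ne0$. It is a single column for $SU(2)$ and a single row for the other two, and in each case
\[
M_\lambda=D^n\prod_{i=0}^{n-1}(1+\alpha i).
\]
Hence $TM=T_\lambda M$. A diagonal entry of this equation reads
\[
\theta_n\equiv D^nT_\lambda=\sum_\tau\ \prod_{\text{cycles of }\sigma\cup\tau}D^{2-2k}\,b_k .
\]
A given set of $k$ pairs of $\sigma$ can be joined into one cycle in $\nu^{k-1}(k-1)!$ ways, where $\nu=1$ for $U(1)$ and $\nu=2$ otherwise. In all three cases $\nu/D^2=\alpha$. The exponential formula gives
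\[
\Theta(u)\equiv\sum_{n\ge0}\theta_n\frac{u^n}{n!}=\exp\sum_{k\ge1}\alpha^{k-1}b_k\frac{u^k}{k}.
\]
Condition (\ref{criterion}) says that $[1+\alpha(n-1)]\theta_n=\theta_{n-1}$ for $n\geq1$. With $\vartheta=u\,d/du$, this is
\[
\alpha\,\vartheta^2\Theta+(1-\alpha)\,\vartheta\Theta=u\,\Theta .
\]
In terms of $B=\vartheta\Theta/\Theta=\sum_k\alpha^{k-1}b_ku^k$ it becomes $\alpha(\vartheta B+B^2)+(1-\alpha)B=u$. The coefficient of $u^k$ is (\ref{recursion}), which proves the claim.\footnote{$\Theta$ is a rescaled Bessel function, and (\ref{recursion}) is a form of the classical recursion for sums of inverse powers of its zeros \cite{Ki}. The same three groups were singled out in \cite{BGDF}, where surface representations were obtained by a partial resummation of the strong coupling expansion, with the Euler characteristic governing the sign for $SU(2)$.}

For $SU(2)$ the first weights are
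\[
b_2=-\tfrac23,\qquad b_3=\tfrac23,\qquad b_4=-\tfrac{32}{45}.
\]
As a check, take four copies of a loop made of one link. There are three worldsheets consisting of two cylinders, and six four-holed spheres with a point of order two over the station. Their sum is $3+6(-2)^{-2}(-\frac23)=2$, which is $\int dg\,(\tr g)^4$.

\paragraph{A rule for every $N$.}
When $N\ge2$ many diagrams survive. By (\ref{contents}) we must invert $D+c$ for every content $c$ at once. The usual expansion of $1/(D+c)$ in powers of $c/D$ has an interpretation in terms of branch points \cite{GT,No}, but it diverges once enough sheets share a link. However, $D+c$ is always an integer. We may therefore replace $1/x$ by the entire function
\[
f(x)=\frac{\pi x-\sin\pi x}{\pi x^2},
\]
which equals $1/x$ at every non-zero integer and vanishes at $x=0$.

The function $f(x)/x$ is entire of order $\frac12$ in the variable $x^2$, so Hadamard's theorem gives
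\begin{equation}\label{hadamard}
f(x)=\frac{\pi^2}{6}\,x\prod_{a=1}^\infty\Big(1-\frac{x^2}{\zeta_a^2}\Big),
\qquad \sum_a|\zeta_a|^{-2}<\infty .
\end{equation}
Here $\pm\zeta_1,\pm\zeta_2,\dots$ are the non-zero roots of $\sin\pi x=\pi x$, with multiplicity. None of them is real.

Place stations at an increasing sequence of positions on each link, and label them $\zeta=0,\zeta_1,-\zeta_1,\zeta_2,-\zeta_2,\dots$. The inner sum in (\ref{sum}) is the limit, as $J\to\infty$, of the sum that uses the first $2J+1$ stations. Result 2) states that {\em the rule}
\begin{equation}\label{rule}
b_{\zeta,k}=\Big(1-\frac{\zeta}{D}\Big)^{1-k}
\end{equation}
{\em is exact for $U(N)$, $O(N)$ and $Sp(N)$, for every $N$.}

To see this, note that a cycle of length $2k$ contributes $(D-\zeta)^{1-k}$ to $R_\zeta$. Therefore
\[
R_\zeta=(D-\zeta)^{-n}\,M(D-\zeta).
\]
By (\ref{contents}), the first $2J+1$ stations give
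\[
T_\lambda=\prod_{(i,j)\in\lambda}\left[\frac1D\cdot\frac{D+c_{ij}}{D}\,
\prod_{a=1}^J\frac{(D+c_{ij})^2-\zeta_a^2}{D^2-\zeta_a^2}\right].
\]
By (\ref{hadamard}) each bracket tends to $f(D+c_{ij})/(Df(D))=f(D+c_{ij})$. Thus $T\to M^+$ for every $n$, and (\ref{criterion}) holds.\footnote{Only the sum over the positions of the branch points is conditionally convergent. Fix the faces, and record just the sequence of changes of pairing along a link. Absolutely summable combinations of such sequences form a Banach algebra under concatenation. In it the two stations $\pm\zeta_a$ together contribute $1+O(|\zeta_a|^{-2})$, because $(D-\zeta)^{-1}+(D+\zeta)^{-1}=O(|\zeta|^{-2})$. So the product over $a$ converges in norm.}

Writing a product over contents as a weighted count of branch points is the method of weighted Hurwitz numbers \cite{GH}. What is added here is the choice of $f$. It makes the Weingarten matrix a convergent product of matrices $M(x)$ for all $n$ and $N$, including the range in which $M$ is singular.

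\paragraph{How many stations are needed.}
We turn to result 3). For $O(N)$ and $Sp(N)$ with $N\ge2$, take $n=2$. The $3\times3$ matrix $M$ is then invertible, and the diagonal entries of its inverse are $(D+1)/[D(D-1)(D+2)]$. With one station the diagonal entries of $T$ are $D^{-2}$. These are never equal, so (\ref{criterion}) fails.

For $U(N)$ with $N\ge2$ more is true: {\em no rule with finitely many stations gives the correct amplitudes even on a single circuit, of any length $L$.}\footnote{We have not settled whether some finite number of stations, larger than one, could suffice for $O(N)$ or $Sp(N)$.}

Suppose a rule with $K\ge1$ stations did. Pairings are now permutations of $n$ objects, and $R_i$ is convolution with a class function. By the Frobenius formula \cite{Mac} its eigenvalue on $E_\lambda$ is $H_\lambda s^{(i)}_\lambda$. Here $H_\lambda$ is the product of the hook lengths, and $s^{(i)}_\lambda$ is the Schur function with $k$th power sum set equal to $N^{1-k}b_{i,k}$. Diagrams with at most two rows have $M_\lambda\neq0$, so (\ref{circuit}) applies to them. In particular the one-row Schur functions $h^{(i)}_x$ are all non-zero, and we may define
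\[
\rho^i_0=0,\qquad \rho^i_x=h^{(i)}_{x-1}/h^{(i)}_x\quad(x\ge1).
\]

Let $\lambda=(x-1,y)$, with integers $x>y\ge0$. Then $H_\lambda=x!\,y!/(x-y)$, and the Jacobi-Trudi formula gives $s^{(i)}_\lambda=h^{(i)}_xh^{(i)}_y(\rho^i_x-\rho^i_y)$. Consequently
\[
\frac{T_{(x-1,y)}}{T_{(x)}T_{(y)}}=N\prod_{i=1}^K\frac{\rho^i_x-\rho^i_y}{x-y},
\qquad
\frac{M_{(x)}M_{(y)}}{M_{(x-1,y)}}=\frac{(x+N-1)(y+N-1)}{N-1}.
\]
For $\rho\in{\bf C}^K$ put $\Pi_y(\rho)=\prod_i(\rho^i-\rho^i_y)$. Then (\ref{circuit}) shows that
\begin{equation}\label{poly}
\Pi_y(\rho)^L=\left[(x-y)^K\,\frac{(x+N-1)(y+N-1)}{N(N-1)}\right]^L
\end{equation}
holds at $\rho=\rho_x$.

The right side is non-zero. So for each $i$ the numbers $\rho^i_0,\dots,\rho^i_K$ are distinct, say at mutual distance at least $2\delta>0$. For any $\rho$, each of its $K$ coordinates is at distance less than $\delta$ from $\rho^i_y$ for at most one $y\le K$. There are $K+1$ such values of $y$, so
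\begin{equation}\label{lower}
\max_{0\le y\le K}|\Pi_y(\rho)|\ge\delta^K\qquad\text{for all }\rho\in{\bf C}^K .
\end{equation}

Now regard (\ref{poly}), for $y=0,\dots,K$, as polynomial equations in the complex unknowns $(x,\rho)$. They have a solution for every integer $x>K$. By Chevalley's theorem the projection of a complex algebraic set to a line is finite or has finite complement. There are therefore solutions with $x$ arbitrarily close to $1-N$. At these all $K+1$ right sides are arbitrarily small, which contradicts (\ref{lower}).

\paragraph{Cancellation of closed surfaces.}
The weight (\ref{weight}) is multiplicative over connected components. Replace $t_{p,k}$ by $z^kt_{p,k}$, so that $z$ counts area. For any exact rule the exponential formula then gives, as power series in $z$,
\begin{equation}\label{connected}
\log Z(\emptyset)=\sum_{\substack{S\ \rm closed,\\ \rm connected}}\frac{z^{A(S)}w(S)}{|\Aut S|},
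\qquad
\frac{Z(C)}{Z(\emptyset)}=\sum_{\substack{\partial S=C,\ \rm no\ closed\\ \rm components}}z^{A(S)}w(S).
\end{equation}
No symmetry factor occurs in the second sum, since an automorphism that fixes a collar fixes its whole component. For the infinite rule, (\ref{connected}) is obtained by taking $J\to\infty$ in each coefficient.

Suppose that each plaquette shares a link with at most $\Delta$ plaquettes, itself included, and that for some $R>1$
\begin{equation}\label{strong}
D^2\sum_k R^k|t_{p,k}|/k\le 1/(16\Delta)\quad\text{for all }p .
\end{equation}
Then {\em the second series converges at $z=1$, uniformly in the size of the lattice.} The proof is the usual cluster argument \cite{OS}, which we include for completeness.

For $|z|\le R$ we have $|w_p-1|\le1/(15\Delta)$. Let $Z_X$ be the integral of $\prod_{p\in X}w_p$. We claim that $|Z_{X\setminus p}|\le e^{1/\Delta}|Z_X|$ for $p\in X$, and argue by induction on $|X|$. Expansion in the factors $w_q-1$ gives
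\[
Z_X-Z_{X\setminus p}=\sum_{Y}Z_{X\setminus\bar Y}\int\prod_{q\in Y}(w_q-1).
\]
Here $Y$ runs over the link-connected subsets of $X$ containing $p$, and $\bar Y$ consists of the at most $\Delta|Y|$ plaquettes that share a link with $Y$. By induction $|Z_{X\setminus\bar Y}|\le e^{|Y|}|Z_{X\setminus p}|$. There are at most $(e\Delta)^{m-1}$ sets $Y$ of size $m$, and
\[
\sum_{m\ge1}(e\Delta)^{m-1}\Big(\frac{e}{15\Delta}\Big)^m=\frac{e}{(15-e^2)\Delta}<\frac1{2\Delta}\le1-e^{-1/\Delta}.
\]
The claim follows, and in particular $Z(\emptyset)\ne0$.

If $m_C$ plaquettes share a link with $C$, the same expansion around $C$ gives
\[
|Z(C)/Z(\emptyset)|\le|D|^{|C|}\,e^{m_C/\Delta}\Big(1+\frac1{2\Delta}\Big)^{m_C}.
\]
By Cauchy's estimate the term of area $A$ is at most this constant times $R^{-A}$. On boxes in ${\bf Z}^d$ each term is independent of the box once the box is large. The infinite volume expectation value is therefore the free sum over worldsheets in ${\bf Z}^d$ without closed components.

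\section{Free worldsheet forms of BF and Yang-Mills theories}\label{examples}

We begin with $SU(2)$ BF theory, using the weights (\ref{recursion}) with $\alpha=\frac12$. The colored surfaces of \cite{R} with spins $\{j_p\}$ have the total amplitude\footnote{The factors $2j_p+1$ are needed to obtain the colored weights $(2j+1)^\chi$ of \cite{R}. They are omitted from the link weights displayed there.}
\[
Z_C(\{j_p\})=\int\prod_l dg_l\ \prod_p(2j_p+1)\chi_{j_p}(g_p)\prod_{\gamma\in C}W(g_\gamma),
\]
where $\chi_j$ is the spin $j$ character. The sum over spins diverges in general, so we insert a factor $r<1$ for each unit of area. We have $\sum_jr^{2j}\chi_j(g)=1/\det(1-rg)$. Multiplying by $r$ and differentiating gives
\begin{equation}\label{poisson}
P_r(g)\equiv\sum_j(2j+1)r^{2j}\chi_j(g)=\frac{1-r^2}{\det(1-rg)^2}.
\end{equation}
This is $1-r^2$ times (\ref{action}) with $t_{p,k}=r^k$. If the lattice has $n_2$ plaquettes, (\ref{sum}) becomes
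\begin{equation}\label{BF}
\sum_{\{j_p\}}r^{\sum 2j_p}Z_C(\{j_p\})
=(1-r^2)^{n_2}\sum_{\partial S=C}\frac{r^{A(S)}\,(-2)^{\chi(S)}}{|\Aut S|}\prod_v b_{k_v}.
\end{equation}
The prefactor does not depend on $C$, and cancels from normalized amplitudes.

Equation (\ref{BF}) is the conjectured non-interacting form of BF theory. Apart from the regulator, the weight of a surface depends only on its Euler characteristic and on the orders of its branch points over links. Coincident sheets, lines of intersection and points of intersection carry no factors. The conjecture needs one amendment, namely that routings be counted with the weights $b_k$. By the uniqueness in result 1), one can neither forbid these branch points in (\ref{weight}) nor give them unit weight.

The relation to routings also holds for each coloring separately, with no regulator. Take $t_{p,k}=r_p^k/2$, so that $w_p=\sum_jr_p^{2j}\chi_j(g_p)$, and compare coefficients:
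\begin{equation}\label{routing}
Z_C(\{j_p\})=\prod_p(2j_p+1)\sum_S\frac{2^{-F(S)}(-2)^{\chi(S)}}{|\Aut S|}\prod_vb_{k_v}.
\end{equation}
The sum is finite. It runs over the worldsheets bounded by $C$ that have $2j_p$ sheets over each $p$, and $F(S)$ is the number of faces. All the Racah-Wigner symbols on the left are produced by this count.

For YM theory with the Wilson action only $t_{p,1}=\beta$ is non-zero. All faces have degree one, and
\[
w(S)=D^{\chi(S)}\beta^{A(S)}\prod_v b_v ,
\]
where $b_v$ is the weight of the point $v$, given by (\ref{rule}) or, for $SU(2)$, by (\ref{recursion}).

The heat kernel action has the plaquette weight $Q_\kappa=\sum_\mu\dim\mu\ e^{-\kappa\,{\cal C}(\mu)}\chi_\mu$, summed over irreducible representations $\mu$. For $SU(2)$ it is smooth and positive, so result 1) applies directly. There is also a form with explicit Gross-Taylor weights, valid for both $SU(2)$ and $U(N)$. Normalize the Casimir operator $\cal C$ so that its value in the fundamental representation is $c_0=\frac34$ for $SU(2)$ and $c_0=\frac12$ for $U(N)$. For $U(N)$, replace (\ref{poisson}) by Hua's Poisson kernel \cite{Hua}
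\[
P_r(g)=(1-r^2)^{N^2}\,|\det(1-rg)|^{-2N}.
\]
This again corresponds to $t_{p,k}=r^k$, now for both orientations.\footnote{Inverse powers of such determinants were proposed as lattice actions in \cite{BZ}.} In both cases $P_r$ is a probability density that concentrates at the identity as $r\to1$. Hence, uniformly in $g_p$,
\[
Q_\kappa(g_p)=\lim_{r\uparrow1}\int dh\ Q_\kappa(h)\,P_r(g_ph).
\]

We may think of $h$ as an extra closed link inserted at a corner of $p$. If $n$ sides pass over it, the integral over $h$ acts on their indices as $e^{-\kappa{\cal C}}$, where
\begin{equation}\label{casimir}
{\cal C}=c_0\,n+\frac1D\sum_{a<b}(X_{ab}-Y_{ab}).
\end{equation}
Here $X_{ab}$ exchanges the index lines $a$ and $b$, and $Y_{ab}$ joins them by two U-turns. For $U(N)$, $X$ occurs for parallel sides and $Y$ for antiparallel ones. For $SU(2)$ both occur.\footnote{Since $\cal C$ is quadratic it suffices to check $n=2$. For $U(N)$ this is the completeness relation of the generators. For $SU(2)$, $(X,Y)=(-1,0)$ on the triplet and $(1,-2)$ on the singlet, which gives ${\cal C}=2$ and $0$.}

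Expand the exponential in powers of the sum in (\ref{casimir}). As in \cite{Levy,PPSY}, represent each $X$ or $Y$ by a band joining the two sides, in the order of the factors. The edges of the band reconnect the index lines in the required way, and each closed index line is again shrunk to a point of $S$. A band lowers (\ref{euler}) by one, which accounts for its factor $1/D$. The ordinary links are treated as in Section \ref{derivation}. The result is
\begin{equation}\label{YM}
Z(C)=\lim_{r\uparrow1}\,(1-r^2)^{\omega n_2}\sum_{\partial S=C}
\frac{D^{\chi(S)}\,(re^{-\kappa c_0})^{A(S)}}{|\Aut S|}\,(-1)^{m_X}\prod_p\frac{\kappa^{m_p}}{m_p!}\prod_vb_v .
\end{equation}
Here $\omega=1$ for $SU(2)$ and $\omega=N^2$ for $U(N)$, and each plaquette is counted once, without orientation. There are $m_p$ bands in $p$, and $m_X$ bands of type $X$ in all.

The factor $\kappa^{m}/m!$ is the volume of $m$ ordered positions in an interval of length $\kappa$. Each band is thus integrated independently over its position, and the sum is free. The $X$ bands play the part of the movable simple branch points of \cite{GT}, and the centers of the faces that of the $\Omega$ points. Equation (\ref{YM}) holds in any dimension, at finite $N$, and for every $\kappa>0$.

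Finally, consider $SU(N)$ with $N\ge3$ and the action (\ref{action}). Surfaces alone are no longer enough. For $SU(3)$, for example, $\int dg\,(\tr g)^3=1$, while three sides cannot be paired. One must admit {\em seams}, along which $N$ sheets meet, but the sum can still be made free. The Poisson kernel of the circle gives, for continuous $\Phi$,
\[
\int_{SU(N)}dg\,\Phi=\lim_{\eta\uparrow1}\,(1-\eta^2)\int_{U(N)}dg\ \Phi\,
\exp\sum_{k\ge1}\frac{\eta^k}{k}\big(\det g^{k}+\det g^{-k}\big).
\]
Now $\det g^k=N^{-1}\tr[(g\operatorname{adj}g)^k]$, and $\operatorname{adj}g$ is $1/(N-1)!$ times a contraction of $N-1$ factors $g$ with two $\epsilon$ tensors. So $\det g^{\pm k}$ is a {\em connected} network of $Nk$ lines along the link, with $k$ $\epsilon$ tensors at each end.

Treat the cone over this network as a new kind of face, with $Nk$ labeled sides, $2k$ seams, and weight $\eta^k/[kN\,(N-1)!^{\,k}]$. The $U(N)$ link integrals are done by the rule (\ref{rule}), exactly as before. At each site the index diagram is a product over its connected components, and each component is one point of the worldsheet. A closed line gives $N$, and a network of $\epsilon$ tensors gives its contraction. Every factor thus belongs to a single face, edge or point of the worldsheet. The normalized $SU(N)$ amplitudes are the limits as $\eta\uparrow1$ of ratios of these free sums, the constants $1-\eta^2$ having cancelled.

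\end{document}
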